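# A short proof of NIP for the asymptotic couple of logarithmic transseries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gehret proved that the theory of the asymptotic couple $(\Gamma_{\log},\psi)$ of the field of logarithmic transseries has NIP. We give an elementary proof inside the standard model. After a change of coordinates, the elements are polynomials and every value of $\psi$ is a binomial. One lemma on truncating sums of polynomials then both removes quantifiers and bounds the number of types over finite sets. The quantifier elimination theorem on which the earlier proofs rest is not needed.

## 1. Introduction

Let $\Gamma_{\log}=\bigoplus_{n\in\mathbb N}\mathbb R e_n$, where an element is positive if its first nonzero coordinate is positive. If that coordinate of $\gamma\neq0$ has index $n$, put
$$\psi(\gamma)=e_0+\dots+e_n .$$
Let $T_0$ be the complete theory of $\Gamma_{\log}\cup\{\infty\}$ in the language $\{0,+,-,<,\psi,\infty\}$, where $\infty$ is a default value. Let $T_{\log}$ be its extension by definitions with the following functions:

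- division by each positive integer;
- the map $s$ given by $s(\gamma+\psi(\gamma))=\psi(\gamma)$ for $\gamma\ne0$;
- the predecessor map $p$ of the ordered set $\Psi=\psi(\Gamma_{\log}\setminus\{0\})$.

In [2] these theories are presented by axioms, which are shown in [1, §5] to axiomatize the complete theories just described. That fact serves here only to match the two presentations.

A formula $\varphi(x;y)$, with $x,y$ finite tuples, has the *independence property* if some model contains tuples $(a_I)_{I\subseteq\mathbb N}$ and $(b_i)_{i\in\mathbb N}$ such that $\varphi(a_I;b_i)$ holds exactly when $i\in I$. A theory has *NIP* if no formula has this property. Any parameters in $\varphi$ can be absorbed into $x$.

**Theorem** (Gehret [2, Theorem 6.1]). *The theories $T_0$ and $T_{\log}$ have NIP.*

### Previous proofs

I know of two proofs, both also recorded in the recent account [4]. Both start from quantifier elimination for $T_{\log}$, which is proved in [1] through a series of embedding lemmas for asymptotic couples.

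Gehret [2] classifies the simple extensions of an arbitrary model and deduces that there are at most $\operatorname{ded}(\kappa)^{\aleph_0}$ types over a model of size $\kappa$. He concludes using a forcing theorem of Mitchell and the absoluteness of NIP.

Gehret and Kaplan [3] remove the set theory by proving the stronger result that $T_{\log}$ is distal. They generalize a criterion of Hieronymi and Nell, and verify it using finiteness results for extensions and a case analysis of $\psi$, $s$ and $p$ along indiscernible sequences. They remark that analogues of the same steps would give a slightly more direct proof of NIP alone.

### What is new

The new contribution is the proof. We show that every formula depends only on the first few nonzero terms of finitely many linear forms in its variables (Proposition 3). We then show that such a condition picks out only polynomially many subsets of a finite set (Proposition 4). Both steps follow from Lemma 1.

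The argument uses no embedding lemmas, indiscernible sequences or set theory, and no structure theory of asymptotic couples. Its only outside inputs are the textbook quantifier eliminations for $(\mathbb N;0,\mathrm{succ},<)$ and $(\mathbb R;0,1,+,-,<)$; see [7, §3.2] and [8, §3.1]. It also gives NIP for a proper expansion of $(\Gamma_{\log},\psi)$. It does not reprove distality.

Some of the ingredients have familiar ancestors. Our coordinates are closely related to Gehret's computations with linear combinations of elements of $\Psi$ in [1]. Choosing a nearest point of a finite set is a standard device in valuation theory. Here we measure nearness by the $k$-th disagreement instead of the first. Counting types by describing each through boundedly many of its parameters is the idea behind uniform definability of types over finite sets [5, 6].

Throughout, *definable* means definable without parameters.

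## 2. Polynomials and their truncations

A *term* of $f\in\mathbb R[t]$ is one of its nonzero monomials $ct^n$. We list terms by increasing degree. For $k\ge1$, define:

- $[f]_k$, the sum of the first $k$ terms of $f$, or $f$ itself if it has fewer than $k$ terms;
- $v_k(f)$, the degree of the $k$-th term of $f$, or $\infty$ if it has fewer than $k$ terms.

For example, $f=2t-t^5+t^9$ has $[f]_2=2t-t^5$ and $v_2(f)=5$. We always have $v_k([f]_k)=v_k(f)$.

### A change of coordinates

Identify $e_n$ with $t^n$. Then $\Gamma_{\log}=\mathbb R[t]$ and $\psi(f)=1+t+\dots+t^{v_1(f)}$. Multiplication by $1-t$ is injective, is linear, and preserves first terms. It therefore carries $(\Gamma_{\log};+,<,\psi)$ isomorphically onto
$$G=\{f\in\mathbb R[t]: f(1)=0\},$$
ordered by the sign of the first term, with
$$\psi(f)=1-t^{\,v_1(f)+1}\qquad(f\neq0).$$
From now on we work in $G$.

### The truncation lemma

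**Lemma 1.** *Let $f,g\in\mathbb R[t]$, and put $h=f+g$ and $h^*=[f]_{2k}+[g]_k$. If $v_k(h)\le v_k(g)$ or $v_k(h^*)\le v_k(g)$, then $[h]_k=[h^*]_k$.*

*Proof.* Let $n=\min(v_k(h),v_k(h^*))$, so that $n\le v_k(g)$. In degrees $\le n$, each of $h$ and $g$ has at most $k$ terms, so $f=h-g$ has at most $2k$. Hence $f$ agrees with $[f]_{2k}$, and $g$ with $[g]_k$, in these degrees. Thus $h$ and $h^*$ agree in degrees $\le n$. If $n=\infty$, they are equal. Otherwise one of them, and hence both, has exactly $k$ terms in these degrees. ∎

### Polynomials with boundedly many terms

Let $\mathcal A$ be the two-sorted structure consisting of $(\mathbb N;0,\mathrm{succ},<)$ and $(\mathbb R;0,1,+,-,<)$, with no symbols linking the sorts. It has quantifier elimination, because each sort does and each atomic formula involves only one sort.

Let $P_k$ be the set of polynomials with at most $k$ terms. Code each of them by its list of pairs (degree, coefficient), in order of increasing degree, followed by enough pairs $(0,0)$ to reach length $k$. This identifies $P_k$ with an $\mathcal A$-definable subset of $(\mathbb N\times\mathbb R)^k$.

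If $u$ has code $(n_i,c_i)_{i\le k}$, then $u(1)=\sum_i c_i$, and the coefficient of $t^n$ in $u$ is $\sum_{i:\,n_i=n}c_i$. These are $\mathcal A$-definable functions of $u$ and of $(u,n)$, respectively. Using the coefficient function, we can define the following in $\mathcal A$, for fixed $j$ and $k$:

- addition $P_j\times P_k\to P_{j+k}$, and multiplication by a fixed rational number;
- truncation $[\,\cdot\,]_k:P_j\to P_k$;
- the relation $v_k(u)\le v_k(u')$ on $P_j\times P_k$.

The set $G_k=\{[g]_k:g\in G\}$ is also $\mathcal A$-definable, since
$$G_k=\{u\in P_k:\ u(1)=0\ \text{ or }\ u\text{ has exactly }k\text{ terms}\}.$$
Indeed, if $[g]_k$ has fewer than $k$ terms, then it equals $g$. If $u$ has exactly $k$ terms, then $u=[u-u(1)t^m]_k$ for any $m>\deg u$, and $u-u(1)t^m\in G$.

For a relation $R\subseteq U\times W$ and a set $B\subseteq W$, the *trace* of $a\in U$ on $B$ is $\{b\in B:(a,b)\in R\}$. We say that $R$ has *polynomially many traces* if there are constants $C,D$ such that every nonempty finite $B$ carries at most $C|B|^D$ distinct traces. The next lemma is the classical count of cells in a hyperplane arrangement.

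**Lemma 2.** *Every $\mathcal A$-definable relation has polynomially many traces.*

*Proof.* First, $H$ affine functions on $\mathbb R^D$ realize at most $(2H+1)^D$ sign patterns in $\{-,0,+\}^H$. This is clear if $H=0$ or $D=0$. Otherwise, the sign patterns of the first $H-1$ functions partition $\mathbb R^D$ into convex cells. If the last function is constant, it splits no cell. If not, it splits only cells that meet its zero hyperplane, each into at most three parts. By induction, the number of patterns is at most
$$(2H-1)^D+2(2H-1)^{D-1}\le(2H+1)^D .$$

Now regard $\mathbb N$ as a subset of $\mathbb R$. By quantifier elimination, an $\mathcal A$-definable relation $R(a,b)$ is determined by the signs of finitely many affine functions of $(a,b)$, say $r$ of them. The trace of $a$ on $B$ is then determined by the signs of $r|B|$ affine functions of $a$. So there are at most $(2r|B|+1)^D$ traces, where $D$ is the length of $a$. ∎

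## 3. Formulas see only the first few terms

Call $X\subseteq G^n$ *shallow* if there are $k\ge 1$, linear forms $\ell_1,\dots,\ell_d$ with rational coefficients, and an $\mathcal A$-definable set $S\subseteq P_k^d$ such that, for all $z\in G^n$,
$$z\in X\iff\big([\ell_1(z)]_k,\dots,[\ell_d(z)]_k\big)\in S. \tag{1}$$
In such a description we may add forms. We may also increase $k$, since truncation is $\mathcal A$-definable. Hence shallow sets are closed under Boolean operations.

**Proposition 3.** *Every set definable in $(G;+,<,\psi)$ is shallow.*

*Proof.* Replace $+$ and $\psi$ by their graphs, and induct on formulas. Atomic formulas define shallow sets:
$$
\begin{aligned}
x=y&\iff [x-y]_1=0,\\
x+y=z&\iff [x+y-z]_1=0,\\
x<y&\iff [y-x]_1\text{ has a positive coefficient},\\
\psi(x)=y&\iff [x]_3\ne0\ \text{ and }\ [y]_3=1-t^{\,v_1([x]_3)+1}.
\end{aligned}
$$
The last line holds because $y=[y]_3$ whenever $[y]_3$ has only two terms.

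It remains to show that if $X\subseteq G\times G^n$ is shallow, then so is $Y=\{y:\exists x\in G\ (x,y)\in X\}$. Truncation commutes with multiplication by rational numbers, so we may rescale each form involving $x$ to have $x$-coefficient $1$. By adding the form $x$, we may assume there is at least one such form. Thus
$$(x,y)\in X\iff\big([x-\beta_1]_k,\dots,[x-\beta_d]_k,\,w\big)\in S,$$
where $d\geq1$, the $\beta_j=\beta_j(y)\in G$ are linear forms in $y$, and $w=w(y)$ is a tuple of truncated linear forms in $y$.

We claim that $y\in Y$ if and only if the following holds.

> $(*)$ There are $i\le d$ and $u\in G_k$ such that the polynomials $h_j=[\beta_i-\beta_j]_{2k}+u$ satisfy $v_k(h_j)\le v_k(u)$ for all $j\le d$, and $([h_1]_k,\dots,[h_d]_k,w)\in S$.

Suppose that $(x,y)\in X$. Choose $i$ to maximize $v_k(x-\beta_i)$, and put $g=x-\beta_i$ and $u=[g]_k$. For each $j$ we have
$$x-\beta_j=(\beta_i-\beta_j)+g\qquad\text{and}\qquad v_k(x-\beta_j)\le v_k(g).$$
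Lemma 1, under its first alternative, gives $[h_j]_k=[x-\beta_j]_k$. In particular, $v_k(h_j)=v_k(x-\beta_j)\le v_k(g)=v_k(u)$. So $(*)$ holds.

Conversely, suppose that $(*)$ holds. Choose $g\in G$ with $[g]_k=u$, and put $x=\beta_i+g$. Lemma 1, under its second alternative, gives $[x-\beta_j]_k=[h_j]_k$ for each $j$. So $(x,y)\in X$, which proves the claim.

Condition $(*)$ is an $\mathcal A$-definable condition on $w$ and the truncations $[\beta_i-\beta_j]_{2k}$. Hence $Y$ is shallow. ∎

## 4. Counting traces

**Proposition 4.** *Every shallow relation $X\subseteq G^m\times G^n$ has polynomially many traces.*

*Proof.* Describe $X$ as in (1). The relation
$$R=\big\{(u,w)\in P_k^d\times P_{2k}^d:\ ([u_1+w_1]_k,\dots,[u_d+w_d]_k)\in S\big\}$$
is $\mathcal A$-definable. By Lemma 2 there are $C,D$ such that $R$ has at most $CN^D$ traces on any nonempty set of size at most $N$.

Let $B\subseteq G^n$ have size $N\ge1$, and let $a\in G^m$. For each $i\le d$, choose $b_i\in B$ to maximize $v_k(\ell_i(a,b_i))$. For every $b\in B$, linearity gives
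$$\ell_i(a,b)=\ell_i(0,b-b_i)+\ell_i(a,b_i).$$
By the choice of $b_i$, Lemma 1 applies and yields
$$[\ell_i(a,b)]_k=[u_i+w_i(b)]_k,$$
where $u_i=[\ell_i(a,b_i)]_k$ and $w_i(b)=[\ell_i(0,b-b_i)]_{2k}$. Therefore
$$(a,b)\in X\iff(u,w(b))\in R\qquad\text{for all }b\in B.$$

So the trace of $a$ on $B$ is the preimage, under the map $w:B\to P_{2k}^d$, of a trace of $R$ on $w(B)$. The map $w$ depends only on $(b_1,\dots,b_d)\in B^d$, so there are at most $N^d$ possibilities for it. For each of them, $R$ has at most $CN^D$ traces on $w(B)$. Hence $X$ has at most $CN^{d+D}$ traces on $B$. ∎

*Proof of the Theorem.* By Propositions 3 and 4, every relation definable in $(G;+,<,\psi)$ has polynomially many traces.

To account for $\infty$, map $G^2$ onto $G\cup\{\infty\}$ by sending $(g,0)$ to $g$ and all other pairs to $\infty$. All symbols of $T_{\log}$ are defined from $+,<,\psi,\infty$. So every formula $\varphi(x;y)$ of $T_{\log}$ pulls back along this surjection to a relation definable in $G$. It follows that $\varphi$ has polynomially many traces in the standard model.

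Thus, for some $N$, no set of $N$ tuples in the standard model carries $2^N$ traces of $\varphi$. This is a first-order statement, so it holds in every model of $T_{\log}$. Hence $\varphi$ does not have the independence property. This proves NIP for $T_{\log}$ and for its reduct $T_0$. ∎

**Remark.** The induction in Proposition 3 needs only that the atomic relations are shallow. So the same proof gives NIP for the expansion of $G$ by *all* shallow sets.

This expansion is proper. It defines the map sending $\sum r_ie_i\in\Gamma_{\log}$ to its first term, since in $G$ the graph of this map is given by $[y]_3=(1-t)[x]_1$. That map is not definable in $(\Gamma_{\log},\psi)$, even with parameters. To see this, take a nonzero $\mathbb Q$-linear map $\mu:\mathbb R\to\mathbb R$ with $\mu(1)=0$. Then
$$\sum r_ie_i\ \longmapsto\ \sum r_ie_i+\mu(r_n)e_{n+1}$$
is an automorphism of $(\Gamma_{\log},\psi)$. For large $n$ it fixes any given finite set of parameters, but it does not commute with taking first terms.
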